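\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A Minkowski inequality for mixed functionals\\ and the best shape for random covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mixed area $A(K,-K)$ of a planar convex body and its reflection is at least the area of $K$. In Boolean models and random coverings in $\R^n$, the role of $A(K,-K)$ is played by mixed functionals $\Psi_2(K),\ldots,\Psi_n(K)$ of translative integral geometry. We prove that $\Psi_k(K)\ge 2^{-k}V_k(\Pi K)$, where $\Pi K$ is the projection body, and that equality characterizes the centrally symmetric bodies. Combined with the recent solution of Petty's projection conjecture, this shows that for $n\ge4$ the constant in Janson's covering theorem is minimized, among all convex bodies, exactly by ellipsoids. It also follows that the typical hole of a dense Boolean model, and a random parallel $n$-dimensional section of a simplex, have at most $2^n$ vertices on average. The proof compares two estimates for the rank of a matrix of lattice point generating functions.
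\end{abstract}

\section{Introduction}

For a convex body $K$ (a compact convex set with interior points) in $\R^2$, write $A(K)$ for its area, $L(K)$ for its perimeter and $A(K,-K)$ for the mixed area of $K$ and $-K$. The last quantity has sharp bounds on both sides.

\begin{theorem}[Minkowski; Betke, Weil (1991); Bartha, Bencs, B\"or\"oczky, Hug (2021)]
\label{planar}
Every convex body $K\subset\R^2$ satisfies
\begin{equation}\label{planar-eq}
A(K)\le A(K,-K)\le \frac{L(K)^2}{6\sqrt3}.
\end{equation}
Equality on the left characterizes centrally symmetric bodies, and equality on the right characterizes regular triangles.
\end{theorem}

The lower bound is a case of Minkowski's inequality (see \cite{Sch14}). The upper bound was found in \cite{BeW91}, and its extremizers among all convex bodies were determined in \cite{BBBH}. As Betke and Weil pointed out, such bounds constrain the characteristics of a planar Boolean model, since $A(K,-K)$ is a coefficient in its mean Euler characteristic.

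The higher-dimensional coefficients that we study are defined as follows. For vectors $u_1,\ldots,u_k\in\R^n$, let $[u_1,\ldots,u_k]$ be the $k$-volume of the parallelepiped they span. Let $\gamma(u_1,\ldots,u_k)$ be the solid angle of their positive hull, as a fraction of their linear hull, and set it to $0$ if they are dependent. For a finite Borel measure $\mu$ on $\sph$ put
\begin{equation}\label{Psidef}
\Psi_k(\mu)=\frac1{k!}\int [u_1,\ldots,u_k]\,\gamma(u_1,\ldots,u_k)\,d\mu^k .
\end{equation}
For a convex body $K\subset\R^n$ with surface area measure $S_K$, put $\Psi_k(K)=\Psi_k(S_K)$. Then $k!\,\Psi_k(K)$ is the mixed functional $V^{(n-k)}_{n-1,\ldots,n-1}(K,\ldots,K)$ of \cite[Section~6.4]{ScW08}. In the plane, Betke's formula \cite{Bet92}, the main tool of \cite{BeW91}, says that
\begin{equation}\label{Betke}
\Psi_2(K)=A(K,-K).
\end{equation}
For a stationary Boolean model of intensity $t$ with random convex grain $K$, the density of the intrinsic volume $V_{n-k}$ is $e^{-t\,\E V(K)}$ times a polynomial in $t$ with leading term $(-1)^{k-1}\Psi_k(\E S_K)\,t^k$ (see \cite[Section~9.1]{ScW08}).

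Our main result extends the left inequality in \eqref{planar-eq}, with its equality case, to all dimensions and all $k$. We write $\Pi K$ for the projection body of $K$.

\begin{theorem}\label{main}
If $K\subset\R^n$ is a convex body and $2\le k\le n$, then
\begin{equation}\label{main-eq}
\Psi_k(K)\ge 2^{-k}\,V_k(\Pi K),
\end{equation}
with equality if and only if $K$ is centrally symmetric.
\end{theorem}

For $n=2$ the right side is $\frac14A(K-K)=\frac12(A(K)+A(K,-K))$, so we recover Minkowski's inequality. In general the right side is the value of $\Psi_k$ at the even part of $S_K$. Thus passing from $K$ to its Blaschke body never increases $\Psi_k$. By Minkowski's existence theorem, the result also applies to $\E S_K$.

The first application concerns random coverings. Let $G$ be a bounded open neighbourhood of $[0,1]^n$. Place translates of $aK$ at independent uniform points of $G$, and let $N_a$ be the number needed to cover $[0,1]^n$. With $w=V(aK)$, Janson \cite{Jan86} proved that
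$$
\frac{wN_a}{V(G)}-\log\frac1w-n\log\log\frac1w-\log\alpha(K),
\qquad\text{where }\ \alpha(K)=\frac{\Psi_n(K)}{V(K)^{n-1}},
$$
converges to the standard Gumbel law as $a\to0$. So the shapes that cover most efficiently are those that minimize $\alpha$. For centrally symmetric bodies, finding them is Petty's problem of minimizing $V(\Pi K)/V(K)^{n-1}$. The recent preprint \cite{Petty} proves that, for $n\ge4$,
\begin{equation}\label{Petty}
V(\Pi K)\ge \kappa_{n-1}^n\,\kappa_n^{2-n}\,V(K)^{n-1},
\end{equation}
with equality exactly for ellipsoids. Here $\kappa_j$ is the volume of the unit ball in $\R^j$. Theorem~\ref{main} supplies the step from symmetric bodies to arbitrary ones.

\begin{corollary}\label{cor-Janson}
If $K\subset\R^n$ is a convex body and $n\ge4$, then
$\alpha(K)\ge 2^{-n}\kappa_{n-1}^n\kappa_n^{2-n}$, with equality if and only if $K$ is an ellipsoid.
\end{corollary}

This is our only use of \eqref{Petty}. For $n=3$ the statement reduces in the same way to the three-dimensional case of \eqref{Petty}.

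For the second application, let $\eta$ be a Poisson process on $\sph\times(0,\infty)$ with intensity measure $S_K\otimes dt$, and let
$$
X=\{y\in\R^n:\langle y,u\rangle\le t\ \text{ for all }(u,t)\in\eta\}.
$$
Up to reflection and scaling, this polytope is the high intensity limit of the hole around an uncovered point in the Boolean model with grain $K$ (see Hall \cite{Hal85} for limits of this kind). Weighting by $1/V(X)$ removes the bias towards large holes and gives the \emph{typical hole}. If $K$ is symmetric, this is the typical cell of a Poisson hyperplane tessellation, which has $2^n$ vertices on average. Let $f_0$ denote the number of vertices.

\begin{corollary}\label{cor-hole}
For every convex body $K\subset\R^n$, $n\ge2$, the mean number of vertices of the typical hole satisfies
$$
\frac{\E\,[f_0(X)/V(X)]}{\E\,[1/V(X)]}\le 2^n,
$$
with equality if and only if $K$ is centrally symmetric.
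\end{corollary}

Swan \cite{Swa18} observed that the sections of a cube parallel to a fixed $n$-dimensional subspace have exactly $2^n$ vertices on average. For simplices we obtain the following.

\begin{corollary}\label{cor-simplex}
Let $T\subset\R^d$ be a $d$-simplex, and let $L$ be a linear subspace of dimension $n$, where $2\le n<d$. If $b$ is uniformly distributed in the projection of $T$ to $L^\perp$, then $\E f_0(T\cap(b+L))\le2^n$.
\end{corollary}

To see the difficulty in Theorem~\ref{main}, split $S_K$ into its even and odd parts and expand $\Psi_n$. Only even powers of the odd part survive. The quadratic term is nonnegative by the planar inequality, which settles \eqref{main-eq} for $n\le3$. Inequalities of this quadratic type appear in work of Alesker \cite{Ale22} and of Kotrbat\'y and Wannerer \cite{KoW22}. They say nothing about the terms of degree four and higher.

We use a discrete argument instead. For integer vectors, $\Psi_n$ is a sum of lattice indices, and Brion's formula shows that this sum bounds the rank of a certain matrix. The matrix is indexed by the lattice points in half of a zonotope and is close to the identity, so it has full rank (Section~\ref{seclattice}). The passage from lattice points to volumes loses all information about equality. We recover it by proving a stronger inequality, for measures that need not be centred (Theorem~\ref{general}). An extremal measure can then be varied freely, and the first variation shows that all its projections are extremal too (Proposition~\ref{descent}). This reduces the equality case to the plane.

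Several of the discrete ideas have appeared elsewhere. That formulas for vector partition functions remain valid on a chamber enlarged by a zonotope is due to Dahmen and Micchelli \cite{DaM88} and to Szenes and Vergne \cite{SzV03}. For vectors with sum zero, our lattice point bound can essentially be read off from the linear independence of Mellin--Barnes solutions of $A$-hypergeometric systems (Beukers \cite{Beu16}); in the plane, see also the results on coamoebas in \cite{NiP10,PaS12}. The rank argument was suggested by the use of half zonotopes by \v{S}penko and Van den Bergh \cite{SVdB17}. We have not found the bound for general sums, or the geometric statements above, in the literature. The extension of the right inequality in \eqref{planar-eq} is not treated here.

\section{Notation and mixed functionals}
\label{secnotation}

Our reference for convex bodies is \cite{Sch14}. We write $h_M$ for the support function of $M$, $\pos$ for the positive hull, $x|L$ for the orthogonal projection of $x$ to a subspace $L$, and $s_+=\max\{s,0\}$. The uniform probability measure on $\sph$ is $\sigma$, and $\R_+=[0,\infty)$.

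Measures are finite Borel measures on $\sph$, and they are nonnegative unless called signed. A signed measure $\nu$ is \emph{centred} if $\int u\,d\nu(u)=o$, and a measure is \emph{spanning} if it is not concentrated on a great subsphere. By Minkowski's existence and uniqueness theorems, the centred spanning measures are exactly the measures $S_K$, and $S_K$ is even if and only if $K$ is centrally symmetric.

A measure $\mu$ determines the zonoid $Z_\mu$ with
\begin{equation}\label{zonoid}
h_{Z_\mu}(x)=\int\langle x,u\rangle_+\,d\mu(u),
\qquad
V_k(Z_\mu)=\frac1{k!}\int[u_1,\ldots,u_k]\,d\mu^k .
\end{equation}
If $\mu$ is centred, then $h_{Z_\mu}(x)=\frac12\int|\langle x,u\rangle|\,d\mu(u)$, and so $Z_\mu=-Z_\mu$. In particular, $Z_{S_K}=\Pi K$. The deficit in Theorem~\ref{main} is
$$
\Delta_k(\mu)=\Psi_k(\mu)-2^{-k}V_k(Z_\mu).
$$
For independent $u_1,\ldots,u_k$, the $2^k$ cones $\pos\{\pm u_1,\ldots,\pm u_k\}$ tile the linear hull. Hence $\Delta_k(\mu)=0$ if $\mu$ is even. The integrand in \eqref{Psidef} is continuous, so \eqref{Betke} extends from polygons to all planar convex bodies.

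For signed measures $\nu_1,\ldots,\nu_n$ and $v\in\R^n\setminus\{o\}$, let
$$
\Psi(\nu_1,\ldots,\nu_n;v)=\frac1{n!}\int|\det(u_1,\ldots,u_n)|\,\ind\{v\in\pos\{u_1,\ldots,u_n\}\}\,d\nu_1(u_1)\cdots d\nu_n(u_n),
$$
and write $\Psi(\mu;v)$ if all $\nu_i$ equal $\mu$. Then
\begin{equation}\label{average}
\Psi_n(\mu)=\int\Psi(\mu;v)\,d\sigma(v).
\end{equation}
The integrand defining $\Psi(\mu;v)$ is bounded and upper semicontinuous as a function of $(u_1,\ldots,u_n,v)\in(\sph)^{n+1}$. Therefore
\begin{equation}\label{usc}
\limsup_{j\to\infty}\Psi(\mu_j;v_j)\le\Psi(\mu;v)
\qquad\text{if $\mu_j\to\mu$ weakly and $v_j\to v$.}
\end{equation}

As in Betke's formula, the choice of $v$ is immaterial for centred measures. This is known (compare \cite{Jan86}), and we include a proof of the version we need.

\begin{lemma}\label{independent}
If $\nu_1,\ldots,\nu_n$ are centred signed measures, then $\Psi(\nu_1,\ldots,\nu_n;\cdot)$ is constant $\sigma$-almost everywhere.
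\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty_c(\R^n)$ and $a\in\R^n$. Write $D=\det(u_1,\ldots,u_n)$, and let $D_i$ be the same determinant with $u_i$ replaced by $a$. Cramer's rule gives $Da=\sum_iD_iu_i$. If $D\ne0$, substituting $y=\sum_jt_ju_j$ yields
$$
|D|\int_{\pos\{u_1,\ldots,u_n\}}\partial_a\varphi(y)\,dy
=D^2\int_{\R_+^n}(\partial_a\varphi)\Big(\sum_jt_ju_j\Big)dt
=-\sum_{i=1}^nDD_i\int_{\R_+^{n-1}}\varphi\Big(\sum_{j\ne i}t_ju_j\Big)dt .
$$
Interpret the $i$th summand as $0$ if the $u_j$, $j\neq i$, are dependent. Then the two outer expressions agree also for $D=0$.

The $i$th summand is bounded on $(\sph)^n$, because its integral is $O(1/[u_j:j\ne i])$ and $|D|\le[u_j:j\neq i]$. It is linear in $u_i$, so its integral with respect to $\nu_i$ vanishes. Thus all distributional derivatives of $\Psi(\nu_1,\ldots,\nu_n;\cdot)$ on $\R^n$ are zero. Since this function is homogeneous of degree $0$, the lemma follows.
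\end{proof}

The \emph{projection} of $\mu$ to a subspace $L$ is the measure $\mu|L$ on the unit sphere of $L$ such that $\int F\,d(\mu|L)=\int F(u|L)\,d\mu(u)$ for all locally bounded Borel functions $F$ on $L$ that are positively homogeneous of degree $1$. Projections can be composed. They preserve the properties of being centred, spanning and even, and $Z_{\mu|L}=Z_\mu|L$. Functionals of $\mu|L$ are computed in $L$.

\begin{lemma}\label{Kubota}
There is a constant $c_{n,k}>0$ such that every measure $\mu$ satisfies
$$
\int\Delta_k(\mu|L)\,dL=c_{n,k}\,\Delta_k(\mu),
$$
where $dL$ is the invariant probability measure on the $k$-dimensional subspaces. The integrand is continuous in $L$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_k$ be independent with linear hull $E$, and let $J(L)$ be the absolute Jacobian of the projection $E\to L$. Then $[u_1|L,\ldots,u_k|L]=J(L)[u_1,\ldots,u_k]$.

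For a Borel cone $C\subset E$, integrate over $L$ the product of $J(L)$ and the solid angle of $C|L$ in $L$. As a function of $C$, this is a measure invariant under the orthogonal group of $E$. So it equals $c_{n,k}=\int J(L)\,dL$ times the solid angle of $C$. Now apply Fubini's theorem to \eqref{Psidef} and \eqref{zonoid}. Continuity in $L$ follows from the continuity of their integrands.
\end{proof}

\begin{lemma}\label{even}
If $\mu|L$ is even for every two-dimensional subspace $L$, then $\mu$ is even.
\end{lemma}

\begin{proof}
Choose $x\in\sph$ with $\mu(x^\perp)=0$. For $y\in\R^n$, the function
$$
F(u)=\langle u,x\rangle\exp\big(i\langle u,y\rangle/\langle u,x\rangle\big),
$$
extended by $0$ to $x^\perp$, is odd and homogeneous of degree $1$. It depends only on the projection of $u$ to a plane containing $x$ and $y$. Hence $\int F\,d\mu=0$.

So the image of the signed measure $\langle u,x\rangle\,d\mu(u)$ under $u\mapsto u/\langle u,x\rangle$ has zero Fourier transform, and therefore vanishes. The fibres of this map are the antipodal pairs, which shows that $\mu$ is even.
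\end{proof}

\section{An auxiliary result for lattice points}
\label{seclattice}

In this section, $u_1,\ldots,u_m\in\Z^n\setminus\{o\}$ span $\R^n$, and repetitions are allowed. Let $U:\R^m\to\R^n$ be the linear map with these columns, and let $Z=U[0,1]^m$. A vector is \emph{generic} if it lies in no proper subspace spanned by some of the $u_i$.

Fix a generic $v$. Let $\mathcal B$ be the family of $n$-element sets $I\subset\{1,\ldots,m\}$ with $v\in\pos\{u_i:i\in I\}$. For $I\in\mathcal B$, the number $d_I=|\det(u_i:i\in I)|$ is a positive integer.

\begin{prop}\label{lattice}
If $W\subset\Z^n$ is finite and $W-W\subset\inte(Z-\R_+v)$, then
$$
\#W\le\sum_{I\in\mathcal B}d_I .
$$
\end{prop}

We use Brion's theorem \cite{Bri88} in the following form (see \cite[Section~3]{BaP99}). Let $F\subset\R^m$ be a rational polyhedron without lines, possibly unbounded or lower-dimensional. Then $\sum_{k\in F\cap\Z^m}q^k$, where $q^k=q_1^{k_1}\cdots q_m^{k_m}$, converges absolutely to a rational function on a nonempty open subset of $(\C\setminus\{0\})^m$. This function is the sum of the corresponding rational functions of the tangent cones of $F$ at its vertices.

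\begin{proof}[Proof of Proposition~\ref{lattice}]
For $\chi\in\Z^n$ and $0<|q_i|<1$, let
$$
P_q(\chi)=\sum_{k\in\Z^m,\ k\ge0,\ Uk=\chi}q^k .
$$
We estimate the rank of the matrix $M_q=\big(P_q(w-w')\big)_{w,w'\in W}$ from both sides.

\medskip
\noindent{\bf Step 1} {\it For $\chi\in W-W$, the sum $P_q(\chi)$ runs over the lattice points of a polyhedron whose vertices are indexed by $\mathcal B$.}
\medskip

The set $Z-\R_+v$ is the image of $[0,1]^m\times\R_+$ under a surjective linear map, so its interior is the image of $(0,1)^m\times(0,\infty)$. Since $-\chi\in W-W$, there are $\theta\in(0,1)^m$ and $s>0$ with $\chi+U\theta=sv$. After a small change of $\theta$, we may assume that $\theta$ is rational, that $b=\chi+U\theta$ is generic, and that $b$ lies in the same cones $\pos\{u_i:i\in I\}$ as $v$. Let
$$
F=\{x\in\R^m:Ux=\chi,\ x_i\ge-\theta_i\text{ for all }i\}.
$$
For an integer $k_i$, the conditions $k_i\ge-\theta_i$ and $k_i\ge0$ are equivalent. Hence $P_q(\chi)=\sum_{k\in F\cap\Z^m}q^k$.

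We have $F+\theta=\{y\ge0:Uy=b\}$. A point $y$ of this polyhedron is a vertex if and only if the $u_i$ with $y_i>0$ are independent. As $b$ is generic, there are then exactly $n$ of them. So the vertices correspond bijectively to the sets $I\in\mathcal B$. The lattice points in the tangent cone of $F$ at the vertex belonging to $I$ form the set
$$
C_I(\chi)=\{k\in\Z^m:Uk=\chi,\ k_j\ge0\text{ for }j\notin I\}.
$$

\medskip
\noindent{\bf Step 2} {\it For almost all $q\in(0,1)^m$, the rank of $M_q$ is at most $\sum_{I\in\mathcal B}d_I$.}
\medskip

For $I\in\mathcal B$ let
$$
\Gamma_I=\{\zeta\in(\C\setminus\{0\})^n:\zeta^{u_i}=q_i\text{ for }i\in I\}.
$$
This is a coset of the character group of $\Z^n/\sum_{i\in I}\Z u_i$, so it has $d_I$ elements. By orthogonality of characters, for $y\in\Z^n$ the mean $d_I^{-1}\sum_{\zeta\in\Gamma_I}\zeta^y$ equals $\prod_{i\in I}q_i^{k_i}$ if $y=\sum_{i\in I}k_iu_i$ with integers $k_i$, and equals $0$ otherwise. Apply this to $y=\chi-\sum_{j\notin I}k_ju_j$ and sum over all $k_j\ge0$. If the $|q_j|$, $j\notin I$, are small enough in terms of the $q_i$, $i\in I$, we get
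$$
\sum_{k\in C_I(\chi)}q^k=\sum_{\zeta\in\Gamma_I}c_{I,\zeta}\,\zeta^\chi,
\qquad
c_{I,\zeta}=\frac1{d_I}\prod_{j\notin I}\frac1{1-q_j\zeta^{-u_j}} .
$$

The right side of the first equation is a single-valued holomorphic function of $q$ outside finitely many algebraic hypersurfaces, which do not depend on $\chi$. Indeed, the elements of $\Gamma_I$ depend locally holomorphically on $q$, and if $q_j=\zeta^{u_j}$, then $q_j^{d_I}$ equals a fixed Laurent monomial in the $q_i$, $i\in I$. The complement of these hypersurfaces is connected, so the right side agrees there with the rational function of the tangent cone.

Brion's theorem now gives, for almost all $q\in(0,1)^m$,
$$
P_q(w-w')=\sum_{I\in\mathcal B}\,\sum_{\zeta\in\Gamma_I}c_{I,\zeta}\,\zeta^{w}\,\zeta^{-w'}
\qquad\text{for all }w,w'\in W .
$$
The coefficients do not depend on $w$ or $w'$. Hence $M_q$ is a sum of $\sum_{I\in\mathcal B}d_I$ matrices of rank at most one.

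\medskip
\noindent{\bf Step 3} {\it For small $q$, the rank of $M_q$ is $\#W$.}
\medskip

The term $k=o$ contributes $1$ to $P_q(o)$ and does not occur in $P_q(\chi)$ for $\chi\ne o$. All other terms together are at most $\prod_i(1-q_i)^{-1}-1$. So $M_q$ tends to the identity matrix as $q\to o$. Comparing with Step~2 proves the proposition.
\end{proof}

\section{Measures that are not centred}
\label{secgeneral}

For a measure $\mu$ and $v\in\sph$, consider the origin-symmetric compact convex set
\begin{align}
D(\mu,v)&=(Z_\mu-\R_+v)\cap(-Z_\mu+\R_+v)\nonumber\\
&=\{y\in\R^n:|\langle y,x\rangle|\le h_{Z_\mu}(x)\text{ whenever }\langle x,v\rangle\ge0\}.\label{Ddef}
\end{align}
If $\mu$ is centred, then $h_{Z_\mu}$ is even, and so $D(\mu,v)=Z_\mu$.

\begin{theorem}\label{general}
Every measure $\mu$ on $\sph$ and every $v\in\sph$ satisfy
$$
\Psi(\mu;v)\ge2^{-n}\,V(D(\mu,v)).
$$
In particular, $\Delta_n(\mu)\ge0$ if $\mu$ is centred.
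\end{theorem}

\begin{proof}
We may assume that $D=D(\mu,v)$ has interior points. Fix $\lambda\in(0,1)$. The compact set $\lambda D$ lies in $\inte(Z_\mu-\R_+v)$, and hence in $\inte(Z_\mu-[0,r]v)$ for some $r>0$.

Approximate $\mu$ weakly by measures
$$
\mu_j=\frac1{N_j}\sum_{i=1}^{m_j}\|u_{ji}\|\,\delta_{u_{ji}/\|u_{ji}\|},
$$
where $N_j\to\infty$ and, for each $j$, the vectors $u_{ji}\in\Z^n\setminus\{o\}$ span $\R^n$. This is possible because finitely supported measures are weakly dense and rational vectors are dense. Choose unit vectors $v_j\to v$ such that $v_j$ is generic for the $u_{ji}$. For these data, the zonotope of Section~\ref{seclattice} is $N_jZ_{\mu_j}$, and $\sum_{I\in\mathcal B}d_I=N_j^n\,\Psi(\mu_j;v_j)$.

The convex bodies $Z_{\mu_j}-[0,r]v_j$ converge to $Z_\mu-[0,r]v$, so their interiors contain $\lambda D$ for large $j$. The set $W_j=\Z^n\cap\frac12N_j\lambda D$ satisfies $W_j-W_j\subset N_j\lambda D$. Thus Proposition~\ref{lattice} gives
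$$
\Psi(\mu_j;v_j)\ge N_j^{-n}\,\#W_j .
$$
The right side tends to $(\lambda/2)^nV(D)$. Apply \eqref{usc} and let $\lambda\to1$. The last assertion follows from \eqref{average}.
\end{proof}

\noindent{\bf Remark}
For independent random vectors $u_0,\ldots,u_n$ with a common absolutely continuous law, Wagner and Welzl \cite{WaW01} showed that the event $-u_0\in\pos\{u_1,\ldots,u_n\}$ has probability at most $2^{-n}$. By Theorem~\ref{general}, if the mean is zero, then weighting by $|\det(u_1,\ldots,u_n)|$ reverses this inequality.

\medskip

We now use the measures that are not centred as competitors in a variational argument.

\begin{prop}\label{descent}
Let $n\ge2$, and let $\mu$ be a centred spanning measure with $\Delta_n(\mu)=0$. Then $\Delta_{n-1}(\mu|u^\perp)=0$ for every $u\in\sph$.
\end{prop}

\begin{proof}
The zonoid $Z=Z_\mu$ is an origin-symmetric convex body. For $u,v\in\sph$ put
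$$
H(u,v)=n\,\Psi(\delta_u,\mu,\ldots,\mu;v),
\qquad
R(u,v)=2^{1-n}\int_{\langle x,v\rangle>0}\langle x,u\rangle_+\,dS_Z(x).
$$
These are the first variations of the two sides in Theorem~\ref{general}. Step~1 compares them for $\mu$-almost all $u$, Step~2 compares them for all $u$, and Step~3 passes to projections.

\medskip
\noindent{\bf Step 1} {\it For $\sigma$-almost every $v$, we have $H(\cdot,v)=R(\cdot,v)$ $\mu$-almost everywhere.}
\medskip

By Theorem~\ref{general}, \eqref{average} and the hypothesis, almost every $v$ satisfies
\begin{equation}\label{goodv}
\Psi(\mu;v)=2^{-n}V(Z).
\end{equation}
By Fubini's theorem, almost every $v$ also satisfies $S_Z(v^\perp)=0$. Fix $v$ with both properties.

Let $\nu=\pm\ind_B\,\mu$ for a Borel set $B\subset\sph$. Then $\mu+\varepsilon\nu$ is nonnegative for $0\le\varepsilon\le1$, and
\begin{equation}\label{leftvar}
\Psi(\mu+\varepsilon\nu;v)=\Psi(\mu;v)+\varepsilon\int H(u,v)\,d\nu(u)+O(\varepsilon^2).
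\end{equation}
The support function of $Z_{\mu+\varepsilon\nu}$ is $h_Z+\varepsilon f$, where $f(x)=\int\langle x,u\rangle_+\,d\nu(u)$. For $j\ge1$ define, on the closed hemisphere $\langle x,v\rangle\ge0$,
$$
g_j(x)=\min\Big\{f(x),\ j\langle x,v\rangle-\max_{\sph}|f|\Big\}.
$$
This function is constant on the equator, so it extends to an even continuous function on $\sph$. By \eqref{Ddef}, the set $D(\mu+\varepsilon\nu,v)$ contains the Wulff shape
$$
\{y:\langle y,x\rangle\le h_Z(x)+\varepsilon g_j(x)\text{ for all }x\in\sph\}.
$$
By Aleksandrov's variational lemma \cite[Section~7.5]{Sch14}, this shape has volume $V(Z)+\varepsilon\int g_j\,dS_Z+o(\varepsilon)$. Theorem~\ref{general}, \eqref{goodv} and \eqref{leftvar} therefore give
$$
\int H(u,v)\,d\nu(u)\ge2^{-n}\int g_j\,dS_Z=2^{1-n}\int_{\langle x,v\rangle>0}g_j\,dS_Z .
$$
As $j\to\infty$, the right side tends to $\int R(u,v)\,d\nu(u)$ by dominated convergence. Since both signs and all $B$ are allowed, Step~1 follows.

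\medskip
\noindent{\bf Step 2} {\it For every $u\in\sph$, we have $H(u,\cdot)\le R(u,\cdot)$ $\sigma$-almost everywhere.}
\medskip

Since $\mu$ is spanning, the matrix $Q=\int w\otimes w\,d\mu(w)$ is invertible. Let $\rho(w)=-\langle Q^{-1}u,w\rangle$. Then the signed measure $\nu=\delta_u+\rho\,\mu$ is centred. By Step~1, almost every $v$ satisfies
$$
H(u,v)-R(u,v)=\int H(w,v)\,d\nu(w)-\int R(w,v)\,d\nu(w).
$$
The first integral is $n\Psi(\nu,\mu,\ldots,\mu;v)$, which is almost everywhere constant by Lemma~\ref{independent}. As $\nu$ is centred, the function $f(x)=\int\langle x,w\rangle_+\,d\nu(w)$ is even. So the second integral equals $2^{-n}\int f\,dS_Z$ whenever $S_Z(v^\perp)=0$. Hence $H(u,\cdot)-R(u,\cdot)$ equals a constant $c(u)$ almost everywhere.

If $u,u_2,\ldots,u_n$ are independent, then $-u\notin\pos\{u,u_2,\ldots,u_n\}$, and the same holds for all $v$ near $-u$. By dominated convergence, $H(u,v)\to0$ as $v\to-u$. Since $R\ge0$, we conclude that $c(u)\le0$.

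\medskip
\noindent{\bf Step 3} {\it The projection $\mu|u^\perp$ is extremal.}
\medskip

Let $v\neq\pm u$. The vector $v|u^\perp$ lies in the positive hull of $u_2|u^\perp,\ldots,u_n|u^\perp$ if and only if $v$ lies in $\pos\{u,u_2,\ldots,u_n\}$ or in $\pos\{-u,u_2,\ldots,u_n\}$. Moreover, $[u_2|u^\perp,\ldots,u_n|u^\perp]=|\det(u,u_2,\ldots,u_n)|$. Step~2 and Cauchy's projection formula now show that, for almost every $v$,
\begin{align*}
\Psi(\mu|u^\perp;v|u^\perp)&\le H(u,v)+H(-u,v)\le R(u,v)+R(-u,v)\\
&=2^{1-n}\int_{\langle x,v\rangle>0}|\langle x,u\rangle|\,dS_Z(x)=2^{1-n}\,V_{n-1}(Z|u^\perp).
\end{align*}
Averaging over $v$ gives $\Delta_{n-1}(\mu|u^\perp)\le0$. The opposite inequality is Theorem~\ref{general} in $u^\perp$.
\end{proof}

\section{Proof of Theorem~\ref{main} and its corollaries}
\label{secproof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu=S_K$. Every projection of $\mu$ is centred, so Theorem~\ref{general} and Lemma~\ref{Kubota} give $\Delta_k(\mu)\ge0$, which is \eqref{main-eq}. If $K$ is centrally symmetric, then $\mu$ is even and equality holds. It remains to show that a centred spanning measure $\mu$ with $\Delta_k(\mu)=0$ is even.

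\medskip
\noindent{\bf Case 1} {\it $k=n$.}
We use induction on $n$. For $n=2$, \eqref{Betke} gives $\Delta_2(S_K)=\frac12(A(K,-K)-A(K))$, and the assertion is the equality case of Minkowski's inequality. For $n\ge3$, Proposition~\ref{descent} and the induction hypothesis show that all projections of $\mu$ to hyperplanes are even. Then so are all its projections to planes, and Lemma~\ref{even} applies.

\medskip
\noindent{\bf Case 2} {\it $2\le k<n$.}
The integrand in Lemma~\ref{Kubota} is continuous and nonnegative, so it vanishes identically. By Case~1, $\mu|L$ is even for every $k$-dimensional $L$. Again Lemma~\ref{even} shows that $\mu$ is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-Janson}]
By Theorem~\ref{main} and \eqref{Petty},
$$
\alpha(K)\ge2^{-n}\,\frac{V(\Pi K)}{V(K)^{n-1}}\ge2^{-n}\kappa_{n-1}^n\kappa_n^{2-n}.
$$
Ellipsoids give equality in both inequalities, and only they give equality in the second.
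\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-hole}]
Let $\mu=S_K$. Almost surely, $X$ is a simple polytope with $o$ in its interior. For $x\in\R^n$, the events $x\in X$ and $-x\in X$ have the same probability $\exp(-h_{\Pi K}(x))$. Given $x\in X$, the polytope $X-x$ is generated by a Poisson process with intensity $\mu\otimes dt$ on $\{(u,t):t>\langle -x,u\rangle_+\}$. The same is true of $X$, given $-x\in X$. Hence, for measurable $F\ge0$,
\begin{equation}\label{shift}
\E\big[\ind\{x\in X\}F(X-x)\big]=\E\big[\ind\{-x\in X\}F(X)\big].
\end{equation}

Let $g\ge0$ be a symmetric measurable function of $n$ unit vectors. Let $g(X)$ be the sum, over the vertices of $X$, of the values of $g$ at the $n$ outer facet normals there. For independent $u_1,\ldots,u_n$, put $C=\{y:\langle y,u_i\rangle\le0\text{ for all }i\}$.

We apply the multivariate Mecke formula \cite[Section~3.2]{ScW08} and substitute $t_i=\langle x,u_i\rangle$, where $x$ is the position of the vertex. This gives
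$$
\E\,\frac{g(X)}{V(X)}=\frac1{n!}\int g(u_1,\ldots,u_n)\,|\det(u_1,\ldots,u_n)|\int_{-C}\E\,\frac{\ind\{x\in X\}}{V((X-x)\cap C)}\,dx\,d\mu^n .
$$
By \eqref{shift}, the inner integral equals $\E\,[V(X\cap C)/V(X\cap C)]=1$. The choice $g=1$ gives $\E\,[f_0(X)/V(X)]=V(\Pi K)$. The external angles at the vertices of a polytope sum to $1$, so the choice $g=\gamma$ gives $\E\,[1/V(X)]=\Psi_n(K)$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-simplex}]
The statement is affinely invariant. So let $m=d+1$ and $T=\conv\{e_1,\ldots,e_m\}\subset\R^m$, and let $L$ be orthogonal to $e_1+\cdots+e_m$. Put $u_i=e_i|L$ and $g_i=e_i|L^\perp$. Then $\sum_iu_i=o$, so $\mu=\sum_{u_i\ne o}\|u_i\|\,\delta_{u_i/\|u_i\|}$ is a centred spanning measure in $L$.

For an $n$-element set $I$, let $T_I=\conv\{g_i:i\notin I\}$. Complementary minors of an orthogonal matrix have the same absolute value. Hence the $(d-n)$-volume of $T_I$ is
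$$
c\,[g_i:i\notin I]=c\,[u_i:i\in I],
$$
where $c>0$ does not depend on $I$. For almost every $b\in T|L^\perp$, the vertices of $T\cap(b+L)$ correspond bijectively to the sets $I$ with $b\in T_I$, and the inner normal cone at such a vertex is $\pos\{u_i:i\in I\}$.

Integrating the number of vertices over $b$ therefore gives $c\,V_n(Z_\mu)$. Integrating the sum of their external angles, which is $1$, shows that $T|L^\perp$ has volume $c\,\Psi_n(\mu)$. The mean number of vertices is thus $V_n(Z_\mu)/\Psi_n(\mu)$, which is at most $2^n$ by Theorem~\ref{general}.
\end{proof}

\end{document}
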